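\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,left=3.5cm,right=3.5cm,top=4cm,bottom=4cm]{geometry}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\DeclareMathOperator{\rank}{rk}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\linspan}{span}

\begin{document}

\title[A short proof of the matroidal Goodman--Pollack theorem]{A short proof of the matroidal Goodman--Pollack transversal theorem}
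\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Sadovek's matroidal theorem on $k$-dimensional transversals to compact convex sets in $\R^d$ and $\C^d$, for the full range of parameters. The earlier proofs build an equivariant map skeleton by skeleton, using the connectivity of spaces associated with the matroid. We use an explicit test map instead. It is the nearest-point map of McGinnis and Sadovek from the noncolorful case, with each summand multiplied by a product over circuits. The matroid is then handled by counting ties among generic weights, and the only topological input is a mod $2$ count of the zeros of a section over a Grassmannian.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

\subsection*{History and context}

A \emph{$k$-transversal} to a family of convex sets is a $k$-flat meeting all of its members. Helly's theorem~\cite{helly} tells us when a finite family in $\R^d$ has a $0$-transversal. Lov\'asz found a colorful version of it (see~\cite{barany}), and Kalai and Meshulam showed that the coloring can be replaced by a matroid. We write $\rank$ for the rank function.

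\begin{theorem}[Kalai and Meshulam~\cite{KM}] \label{thm:KM}
Consider a matroid whose elements are finitely many convex sets in $\R^d$. If the members of each independent set share a point, then the elements that miss a suitable point of $\R^d$ form a set of rank at most $d$.
\end{theorem}

Families with a hyperplane transversal were characterized by Goodman, Pollack, and Wenger~\cite{GP,wenger,PW}, building on Hadwiger's planar theorem~\cite{hadwiger}. Holmsen~\cite{holmsen,CGH} proved a matroidal form of their result, which settled a conjecture of Arocha, Bracho, and Montejano~\cite{ABM}. The intermediate values of $k$, asked about in~\cite{GP}, were treated by McGinnis and Sadovek~\cite{MS} over both $\R$ and $\C$. Finally, Sadovek~\cite{sadovek} obtained a matroidal theorem for every $k$ that contains all of these results, and deduced from it a matroidal version of Dol'nikov's transversal theorem.

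\subsection*{Our main result}

Our contribution is a short proof of Sadovek's theorem. Throughout, $\FF$ is $\R$ or $\C$, the integers $r,k,d$ satisfy $0\le r\le k<d$, and
\[
    N \coloneqq \dim_\R(\FF)\cdot(d-k)(r+1).
\]
For a point $x\in\FF^n$ we put $\hat x\coloneqq(x,1)\in\FF^{n+1}$, so that affine dependencies of points become linear dependencies of their lifts. The hypothesis of the theorem is the following.

\begin{definition}[{\cite[Def.~1.5]{sadovek}}] \label{def:model}
Let $M$ be a matroid on a family $\F$ of convex sets in $\FF^d$. A map $\phi\colon\F\to\FF^r$ \emph{models $(d-k,M,\FF)$-dependencies of $\F$} if it has this property. Whenever $\I\subseteq\F$ is independent and scalars $a_{j,F}\in\FF$, not all zero, satisfy
\[
    \sum_{F\in\I} a_{j,F}\,\widehat{\phi(F)}=0 \qquad (j=1,\dots,d-k),
\]
one can choose a real number $c_F\ge0$ and a point $q_F\in F$ for each $F\in\I$ so that the products $c_Fa_{j,F}$ are not all zero and
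\[
    \sum_{F\in\I} c_Fa_{j,F}\,\hat q_F=0 \qquad (j=1,\dots,d-k).
\]
\end{definition}

\begin{theorem}[{Sadovek~\cite[Thm.~1.6]{sadovek}}] \label{thm:main}
Let $M$ be a matroid on a finite family $\F$ of compact convex subsets of $\FF^d$. If some $\phi\colon\F\to\FF^r$ models $(d-k,M,\FF)$-dependencies of $\F$, then there is a subfamily $\G\subseteq\F$ with
\[
    \rank(\F\setminus\G)\le N
\]
whose members are all met by one $k$-dimensional $\FF$-affine subspace of $\FF^d$.
\end{theorem}

As usual, we take the convex sets to be nonempty.\footnote{Nothing is lost by this. Loops can be deleted, and if $\rank(M)\le N$ then $\G=\emptyset$ works. Otherwise each element lies in an independent set with at least $r+2$ members. Their images under $\phi$ are affinely dependent, so Definition~\ref{def:model} provides a point in each of them.} In the partition matroid of a coloring, $\rank(\F\setminus\G)$ is the number of color classes not contained in $\G$. This gives the colorful form of the theorem.

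\begin{corollary} \label{cor:colorful}
If $M$ in Theorem~\ref{thm:main} is the partition matroid of a coloring with more than $N$ nonempty classes, then one $k$-dimensional $\FF$-affine subspace meets all sets of some color.
\end{corollary}

The idea of the proof is easiest to see in this case. The candidate flats are parametrized by a Grassmannian of dimension $N$. Give each set a weight proportional to a measure of its distance from the candidate. In each color, let only the heaviest set contribute to the test map, with a coefficient that drops to zero when another set of that color catches up with it. The contributing sets then always have distinct colors, and the hypothesis forces all coefficients to vanish at a zero of the test map. At such a zero, each color either is met entirely by the flat or has a tie for the first place. Ties in $N+1$ colors impose $N+1$ equations on $N$ parameters, which have no solution if the constants of proportionality are generic. For a general matroid, ``heaviest in its color'' is replaced by ``not a lightest element of any circuit''.

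\subsection*{Comparison with earlier proofs}

We know of two earlier proofs of Theorem~\ref{thm:main}. The original one~\cite{sadovek} follows the method of Holmsen~\cite{holmsen}. It defines an auxiliary space as a homotopy colimit over the faces of $M$ and bounds the connectivity of certain subspaces by the Blakers--Massey theorem. It then maps a skeleton of a triangulated Stiefel manifold equivariantly into this space, and contradicts a Borsuk--Ulam theorem for such skeleta. Sober\'on~\cite{soberon} carried the argument over to \emph{selection structures}, which include matroids as well as chessboard and matching complexes. There the connectivity is an axiom, verified for matroids through shellability~\cite{bjorner}, and the proof again uses an auxiliary space and a Borsuk--Ulam theorem for Stiefel manifolds.

The proof below has no auxiliary space, triangulation, connectivity estimate, or induction over skeleta. The single formula~\eqref{eq:t} takes their place. It is specific to matroids, and we do not recover Sober\'on's generalization.

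Several ingredients are borrowed. The nearest points, the test map with all coefficients equal to $1$, and the closing inner product computation come from McGinnis and Sadovek~\cite{MS}. The real case of Lemma~\ref{lem:zero} is the classical tool of Dol'nikov~\cite{dolnikov} and of \v{Z}ivaljevi\'c and Vre\'cica~\cite{ZV}, and the complex case is equally standard. Discarding a lightest element of a circuit is the familiar rule for finding a basis of maximum weight, which for graphs goes back to Kruskal~\cite{kruskal}. The weight vectors for which every element can be discarded form the Bergman fan of the dual matroid (see Ardila and Klivans~\cite{AK}), and our count of ties amounts to a bound on its codimension. A different way to obtain independent supports, by repeatedly subdividing a triangulation, appears in work on KKM theorems by McGinnis and Zerbib~\cite{MZ} and by McGinnis~\cite{mcginnis}. What we add is the use of the circuit rule, with generic weights, as an explicit continuous selection.

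\subsection*{Outline of the paper}

Section~\ref{sec:weights} constructs the coefficients, and Section~\ref{sec:zeros} supplies the zero of the test map. Section~\ref{sec:nearest} records the properties of nearest points. The three are combined in Section~\ref{sec:proof} to prove Theorem~\ref{thm:main}.

\section{Matroidal weights}
\label{sec:weights}

In this section we prove the lemma that deals with the matroid. Recall that a \emph{circuit} is a minimal dependent set. A set is independent exactly when it contains no circuit, and deleting from a set $S$ an element of a circuit $C\subseteq S$ leaves the rank of $S$ unchanged. We also use the elementary fact that a locally Lipschitz map from a smooth manifold of dimension less than $n$ to $\R^n$ has an image of measure zero.

\begin{lemma} \label{lem:weights}
Let $M$ be a matroid on a finite set $E$ and let $X$ be a smooth $N$-dimensional manifold. For $e\in E$ let $g_e\colon X\to[0,\infty)$ be locally Lipschitz, and put
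\[
    S(x)\coloneqq\{e\in E: g_e(x)>0\}.
\]
Then there are continuous functions $t_e\colon X\to[0,\infty)$ such that, for every $x\in X$:
\begin{enumerate}
    \item[(i)] the set $I(x)\coloneqq\{e\in E:t_e(x)>0\}$ is an independent subset of $S(x)$;
    \item[(ii)] if $I(x)=\emptyset$, then $\rank(S(x))\le N$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the weights $w_e\coloneqq\lambda_eg_e$, where the constants $\lambda_e>0$ are chosen so that, for every $x\in X$,
\begin{equation} \label{eq:ties}
    \text{the numbers $w_e(x)$ with $e\in S(x)$ take at least $|S(x)|-N$ distinct values.}
\end{equation}
Almost every choice works. Indeed, suppose that~\eqref{eq:ties} fails at a point $x$, and let $S=S(x)$. Then there are $\ell<|S|-N$, a map $\beta\colon S\to\{1,\dots,\ell\}$, and $y\in\R^\ell$ with $\lambda_eg_e(x)=y_{\beta(e)}$ for all $e\in S$. Thus $(\lambda_e)_{e\in S}$ lies in the image of the map
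\[
    \{x\in X: g_e(x)>0 \text{ for all } e\in S\}\times\R^\ell\longrightarrow\R^S,
    \qquad (x,y)\longmapsto\Big(\frac{y_{\beta(e)}}{g_e(x)}\Big)_{e\in S}.
\]
This map is locally Lipschitz and its domain is a manifold of dimension $N+\ell<|S|$, so its image has measure zero. There are finitely many triples $(S,\ell,\beta)$, so the bad choices of $(\lambda_e)_{e\in E}$ have measure zero as well.

Now define
\begin{equation} \label{eq:t}
    t_e\coloneqq w_e\prod_{C\ni e}\Big(w_e-\min_{f\in C}w_f\Big),
\end{equation}
where $C$ runs over the circuits containing $e$, and an empty product is $1$. These functions are continuous and nonnegative. At a point $x$ we have $t_e>0$ exactly when $e\in S(x)$ and $e$ is not a lightest element of any circuit. Every circuit has a lightest element, so $I(x)$ contains no circuit. This proves~(i).

For~(ii), suppose that $I(x)=\emptyset$. Then each $e\in S(x)$ is a lightest element of some circuit $C_e$, and $C_e\subseteq S(x)$ because $w_e(x)>0$. Pick one element of $S(x)$ of each weight that occurs, say $e_1,\dots,e_\ell$ with
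\[
    w_{e_1}(x)<\dots<w_{e_\ell}(x),
\]
and delete them from $S(x)$ in this order. The circuit $C_{e_i}$ contains none of the strictly lighter elements $e_1,\dots,e_{i-1}$, so it is still intact when $e_i$ is deleted. Hence the rank never drops, and by~\eqref{eq:ties}
\[
    \rank(S(x))=\rank\big(S(x)\setminus\{e_1,\dots,e_\ell\}\big)\le|S(x)|-\ell\le N. \qedhere
\]
\end{proof}

\begin{example}
The circuits of a partition matroid are the pairs of elements of the same color. Formula~\eqref{eq:t} becomes $t_e=w_e\prod_f\max\{w_e-w_f,0\}$, where $f$ runs over the other elements of the color of $e$. These are the coefficients described in the introduction.
\end{example}

\section{Common zeros of sections}
\label{sec:zeros}

In this section we recall the topological input, together with its proof. The inner product $\langle x,y\rangle=\sum_i x_i\overline{y_i}$ is linear in the first argument, and $P_V$ denotes the orthogonal projection onto a linear subspace $V$. The Grassmannian $\Gr_m(\FF^{m+n})$ of $m$-dimensional $\FF$-linear subspaces of $\FF^{m+n}$ is a closed smooth manifold of real dimension $\dim_\R(\FF)\cdot mn$, and $P_V$ depends smoothly on $V$.

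We rely on the following textbook principle. \emph{Suppose that a smooth real vector bundle over a closed manifold has rank equal to the dimension of the manifold, and that some smooth section meets the zero section exactly once, transversally. Then every continuous section has a zero.} Indeed, all smooth sections are homotopic, so they have the same mod $2$ intersection number with the zero section \cite[Ch.~2, \S4]{GuP}, and a continuous section without zeros could be approximated by a smooth one without zeros.

\begin{lemma} \label{lem:zero}
Let $m,n\ge1$, and let $\sigma_1,\dots,\sigma_n\colon\Gr_m(\FF^{m+n})\to\FF^{m+n}$ be continuous maps with $\sigma_i(V)\in V$ for all $i$ and $V$. Then $\sigma_1,\dots,\sigma_n$ have a common zero.
\end{lemma}

\begin{proof}
The tuple $(\sigma_1,\dots,\sigma_n)$ is a section of the bundle with fiber $V^n$ over $V$, whose real rank equals the dimension of the base. Let $b_1,\dots,b_{n+m}$ be the standard basis. The smooth section
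\[
    \tau(V)\coloneqq(P_Vb_1,\dots,P_Vb_n)
\]
vanishes only at $V_0=\linspan_\FF\{b_{n+1},\dots,b_{n+m}\}$. A chart around $V_0$ assigns to a matrix $A\in\FF^{n\times m}$ the span $V$ of the vectors $u_j=b_{n+j}+\sum_{i=1}^n A_{ij}b_i$, for $j=1,\dots,m$. Over this chart, the real-linear coordinates $v\mapsto(\langle u_j,v\rangle)_{j=1}^m$ on $V$ trivialize the bundle. Since
\[
    \langle u_j,P_Vb_i\rangle=\langle u_j,b_i\rangle=A_{ij},
\]
the section $\tau$ reads $A\mapsto A$ in these coordinates. Its zero is therefore transversal, and the principle applies.
\end{proof}

\section{Nearest points}
\label{sec:nearest}

In this section we set up the summands of the test map, following~\cite{MS}. Put $m\coloneqq d-k$. Since $r\le k$, we can regard $\FF^{m+r+1}$ as a coordinate subspace of $\FF^{d+1}$. Let
\[
    X\coloneqq\Gr_m(\FF^{m+r+1}),
\]
a manifold of dimension exactly $N$ whose points are $m$-dimensional subspaces of $\FF^{d+1}$. For $V\in X$ and a compact convex set $F\subseteq\FF^d$, let $p_F(V)\in V$ be the unique point of the compact convex set $\{P_V\hat q:q\in F\}$ nearest to the origin. Write $g_F(V)\coloneqq\|p_F(V)\|$.

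\begin{lemma} \label{lem:nearest}
The function $g_F$ is locally Lipschitz, the map $p_F$ is continuous, and
\begin{equation} \label{eq:nearest}
    \re\langle\hat q,p_F(V)\rangle\ge g_F(V)^2 \qquad\text{for all } q\in F \text{ and } V\in X.
\end{equation}
\end{lemma}

\begin{proof}
From $g_F(V)=\min_{q\in F}\|P_V\hat q\|$ we get
\[
    |g_F(V)-g_F(V')|\le\|P_V-P_{V'}\|\cdot\max_{q\in F}\|\hat q\|,
\]
which gives the first claim. If $V_n\to V$, then by compactness of $F$ every limit point of the bounded sequence $p_F(V_n)$ has the form $P_V\hat q$ with $q\in F$. It has norm $g_F(V)$, so it equals $p_F(V)$. Thus $p_F$ is continuous. Finally, the nearest point $p=p_F(V)$ satisfies $\re\langle P_V\hat q-p,p\rangle\ge0$ by convexity, and $\langle P_V\hat q,p\rangle=\langle\hat q,p\rangle$ because $p\in V$.
\end{proof}

\section{Proof of the main theorem}
\label{sec:proof}

In this section we prove Theorem~\ref{thm:main}, keeping the notation of Section~\ref{sec:nearest}. Apply Lemma~\ref{lem:weights} to the matroid $M$ and the functions $g_F$ on $X$, for $F\in\F$. We obtain functions $t_F$ and subfamilies $I(V)\subseteq S(V)\subseteq\F$. Denote the coordinates of $\widehat{\phi(F)}$ by $\phi_1(F),\dots,\phi_{r+1}(F)$, and define the test map by
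\[
    \sigma_i(V)\coloneqq\sum_{F\in\F}t_F(V)\,\overline{\phi_i(F)}\,p_F(V)\in V \qquad (i=1,\dots,r+1).
\]
By Lemma~\ref{lem:zero}, these continuous maps have a common zero $V\in X$. We fix it, and write $t_F$ and $p_F$ for the values at $V$.

We claim that $\I\coloneqq I(V)$ is empty. Suppose not. By Lemma~\ref{lem:weights}(i), the family $\I$ is independent, and $t_F>0$ and $p_F\ne0$ for every $F\in\I$. Choose an orthonormal basis $v_1,\dots,v_m$ of $V$ and set
\[
    a_{j,F}\coloneqq t_F\langle v_j,p_F\rangle \qquad (j=1,\dots,m,\ F\in\I).
\]
These scalars are not all zero, and
\[
    \sum_{F\in\I}a_{j,F}\,\phi_i(F)=\langle v_j,\sigma_i(V)\rangle=0 \qquad\text{for all $i$ and $j$.}
\]
Definition~\ref{def:model} therefore gives numbers $c_F\ge0$, not all zero, and points $q_F\in F$ such that $\sum_{F\in\I}c_Fa_{j,F}\,\hat q_F=0$ for every $j$. Take the inner product of the $j$th equation with $v_j$ and sum over $j$. Since $p_F\in V$, this yields
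\[
    0=\sum_{F\in\I}c_Ft_F\sum_{j=1}^m\langle\hat q_F,v_j\rangle\langle v_j,p_F\rangle
     =\sum_{F\in\I}c_Ft_F\langle\hat q_F,p_F\rangle.
\]
By~\eqref{eq:nearest}, the real part of the right-hand side is at least $\sum_{F\in\I}c_Ft_F\|p_F\|^2>0$. This contradiction proves the claim.

Now let $\G\coloneqq\F\setminus S(V)=\{F\in\F:p_F=0\}$. The claim and Lemma~\ref{lem:weights}(ii) give
\[
    \rank(\F\setminus\G)=\rank(S(V))\le N.
\]
By the definition of $p_F$, every member of $\G$ meets the set
\[
    T\coloneqq\{x\in\FF^d:\hat x\in V^\perp\},
\]
where the orthogonal complement is taken in $\FF^{d+1}$ and has dimension $k+1$. If $\G\neq\emptyset$, then $T$ is nonempty, and hence is an $\FF$-affine subspace of dimension $k$. If $\G=\emptyset$, any such subspace will do. \qed

\begin{thebibliography}{99}

\bibitem{AK} F.~Ardila and C.~J.~Klivans, \emph{The Bergman complex of a matroid and phylogenetic trees}, J. Combin. Theory Ser. B \textbf{96} (2006), 38--49.

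\bibitem{ABM} J.~L.~Arocha, J.~Bracho, and L.~Montejano, \emph{A colorful theorem on transversal lines to plane convex sets}, Combinatorica \textbf{28} (2008), 379--384.

\bibitem{barany} I.~B\'ar\'any, \emph{A generalization of Carath\'eodory's theorem}, Discrete Math. \textbf{40} (1982), 141--152.

\bibitem{bjorner} A.~Bj\"orner, \emph{The homology and shellability of matroids and geometric lattices}, in: Matroid Applications, Cambridge University Press, 1992, 226--283.

\bibitem{CGH} O.~Cheong, X.~Goaoc, and A.~F.~Holmsen, \emph{Some new results on geometric transversals}, Discrete Comput. Geom. \textbf{72} (2024), 674--703.

\bibitem{dolnikov} V.~L.~Dol'nikov, \emph{A generalization of the ham sandwich theorem}, Math. Notes \textbf{52} (1992), 771--779.

\bibitem{GP} J.~E.~Goodman and R.~Pollack, \emph{Hadwiger's transversal theorem in higher dimensions}, J. Amer. Math. Soc. \textbf{1} (1988), 301--309.

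\bibitem{GuP} V.~Guillemin and A.~Pollack, \emph{Differential Topology}, Prentice-Hall, 1974.

\bibitem{hadwiger} H.~Hadwiger, \emph{\"Uber Eibereiche mit gemeinsamer Treffgeraden}, Portugal. Math. \textbf{16} (1957), 23--29.

\bibitem{helly} E.~Helly, \emph{\"Uber Mengen konvexer K\"orper mit gemeinschaftlichen Punkten}, Jahresber. Deutsch. Math.-Verein. \textbf{32} (1923), 175--176.

\bibitem{holmsen} A.~F.~Holmsen, \emph{A colorful Goodman--Pollack--Wenger theorem}, arXiv:2205.04077 (2022).

\bibitem{KM} G.~Kalai and R.~Meshulam, \emph{A topological colorful Helly theorem}, Adv. Math. \textbf{191} (2005), 305--311.

\bibitem{kruskal} J.~B.~Kruskal, \emph{On the shortest spanning subtree of a graph and the traveling salesman problem}, Proc. Amer. Math. Soc. \textbf{7} (1956), 48--50.

\bibitem{mcginnis} D.~McGinnis, \emph{Matroid colorings of KKM covers}, arXiv:2409.03026 (2024).

\bibitem{MS} D.~McGinnis and N.~Sadovek, \emph{A necessary and sufficient condition for $k$-transversals}, arXiv:2411.07241 (2024).

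\bibitem{MZ} D.~McGinnis and S.~Zerbib, \emph{A sparse colorful polytopal KKM theorem}, arXiv:2112.14421.

\bibitem{PW} R.~Pollack and R.~Wenger, \emph{Necessary and sufficient conditions for hyperplane transversals}, Combinatorica \textbf{10} (1990), 307--311.

\bibitem{sadovek} N.~Sadovek, \emph{On colorful generalizations of the Goodman--Pollack transversal problem}, arXiv:2604.19644 (2026).

\bibitem{soberon} P.~Sober\'on, \emph{KKM theorems and discrete geometry beyond matroids}, arXiv:2606.16832 (2026).

\bibitem{wenger} R.~Wenger, \emph{A generalization of Hadwiger's transversal theorem to intersecting sets}, Discrete Comput. Geom. \textbf{5} (1990), 383--388.

\bibitem{ZV} R.~T.~\v{Z}ivaljevi\'c and S.~T.~Vre\'cica, \emph{An extension of the ham sandwich theorem}, Bull. London Math. Soc. \textbf{22} (1990), 183--186.

\end{thebibliography}

\end{document}
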